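# Density of States and Subgap Statistics in the Mobility Gap of a Topological Anderson Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that the mobility gap of a topological Anderson insulator (TAI) is a cluster of nontrivial subgaps separated by flat bands. We determine the size of this cluster rigorously for the Bernevig–Hughes–Zhang model with uniform on-site disorder of small variance $g$. Throughout the Born gap, the density of states equals $\exp[-(S+o(1))/g]$. The rate $S$ is half the least squared $L^2$ norm of a potential that binds a state of a continuum Dirac operator at the given energy. An $N\times N$ supercell has a single nontrivial gap until $g\ln N^2$ reaches $S$. Beyond this sharp threshold, the gap breaks into $N^2e^{-(S+o(1))/g}$ nontrivial subgaps. The probability that the Fermi energy misses them is exponentially small in both $1/g$ and $gN$.

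## I. Introduction

Li, Chu, Jain and Shen found that non-magnetic disorder can give a quantized conductance to a trivial HgTe/CdTe quantum well [1], as described by the Bernevig–Hughes–Zhang (BHZ) model [2]. Groth *et al.* traced this TAI phase to a sign change of the Dirac mass in the Born approximation [3].

Zhang, Chu, Zhang and Shen then observed that the phase has no true band gap [4]. Their disordered supercells contain many nontrivial subgaps between very narrow bands, and the probability $\langle Q(E)\rangle$ of finding the Fermi energy in such a subgap approaches one. Later simulations distinguished apparently gapped and ungapped parts of the phase, and attributed the small in-gap density of states (DOS) to Lifshitz tails [5,6].

On the rigorous side, Panati, Rojas-Molina and Rossi proved localization and delocalization results for disordered Chern insulators whose clean limit is nontrivial [7]. Bal treated continuum models that include the BHZ model [8]. He showed that rare regions put spectrum into the Born gap, and that an interface index along cuts avoiding these regions takes the Born value. To our knowledge, neither the amount of in-gap spectrum nor the sample size at which it appears has been determined.

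Here we determine both, with the exact constant in the exponent, for weak disorder of width $W$ and variance $g=W^2/12$.

- Theorem 1 shows that $g\ln\rho(E)\to-S$ pointwise in the energy, uniformly in the supercell size and the boundary twist.
- Theorem 2 supplies the flatness of the bands and the $Z_2$ invariant of the subgaps.
- Theorem 3 gives the threshold size, the number and widths of the nontrivial subgaps, and an exponential bound on $1-\langle Q\rangle$.

The rate $S$ is the one suggested by the optimal fluctuation method [9], which has been applied non-rigorously to Dirac and Weyl fermions [10]. That method has been justified for Schrödinger operators with Gaussian white noise [11], where the operator is semibounded and Gaussian large deviation theory applies. Our energies lie between two bands, the disorder is bounded, and the inverted gap is itself produced by the disorder and is much smaller than $W$.

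We deal with this by writing all but a negligible set of potentials as a typical one plus a correction that acts through few wavelet coefficients. This reduction is in the spirit of nonlinear large deviation theory [12]. We also borrow the renormalized resolvent expansion [13], spectral averaging on a rare event [14], and resampling of fractional moments [15].

Section II defines the model and Section III the supercell quantities. Section IV introduces the effective medium and the rate $S$. Section V analyzes one small sample, and Section VI proves the main results.

## II. The Model

Let $\sigma_i$ and $s_i$ be Pauli matrices for orbital and spin. Put $\alpha_1=s_z\sigma_x$, $\alpha_2=-\sigma_y$ and $\beta=s_y\sigma_y$. The model of Ref. [4] acts on $\ell^2(\mathbb Z^2;\mathbb C^4)$ as

$$
H=H_c+M\sigma_z+\Delta\beta+V,\qquad 
H_c(k)=A\sum_{j=1,2}\alpha_j\sin k_j-(D+B\sigma_z)\,w(k), \tag{1}
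$$

where $w(k)=4-2\cos k_1-2\cos k_2$, $A\ne0$ and $|D|<|B|$. The scalars $V(x)$ are independent and uniform on $[-W/2,W/2]$. The operator is time reversal invariant, and $\Delta\neq0$ breaks spin conservation.

The matrix $H_c(k)$ is invertible for $k\neq0$, with $\|H_c(k)^{-1}\|\le C/|k|$. The average of its inverse over the Brillouin zone is

$$
\Gamma=\gamma(D-B\sigma_z),\qquad
\gamma=\int\frac{w}{A^2(\sin^2k_1+\sin^2k_2)+(B^2-D^2)w^2}\,\frac{d^2k}{(2\pi)^2}>0 .
$$

We measure the parameters from their Born shifts:

$$
M=g(m-\gamma B),\qquad \Delta=g\delta,\qquad E=g(\omega-\gamma D). \tag{2}
$$

Then $H-E=K^1$, where

$$
K^t=\bar K+tV+t^2g\Gamma,\qquad \bar K=H_c+g\mathcal M,\qquad \mathcal M=m\sigma_z+\delta\beta-\omega. \tag{3}
$$

The parameter $t\in[0,1]$ connects the effective medium $\bar K$ to the disordered system.

We fix any real $\delta$ and any $m$ with $m/B>0$. The TAI is the range $0<m/B<\gamma$, where $M/B<0$ and the clean system is trivial. We also fix a compact interval $J\subset(-|m|,|m|)$ of positive length. The energies $E$ with $\omega\in J$ form the *window*.

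Throughout, $g$ is sufficiently small and

$$
\lambda=\ln(1/g),\qquad N_0=\lambda^3/g .
$$

Positive constants $C,c$ depend only on $A,B,D,m,\delta,J$, and on $\varepsilon$ when so marked. The symbol $o(1)$ refers to $g\to0$. Lattice distances are taken in the maximum norm.

## III. Supercells and the $Z_2$ Invariant

Repeat the potential of an $N\times N$ square periodically. Let $H_N(\theta)$ be the restriction of the resulting operator to functions with $\psi(x+Ne_j)=e^{i\theta_j}\psi(x)$. The ranges of its $4N^2$ ordered eigenvalues, as $\theta$ varies, are the *bands*. The components of the complement of their union are the *subgaps*.

The states below a subgap form a time reversal symmetric bundle over the torus of twists, with an invariant $\nu\in Z_2$. We use the following standard facts [2,16].

- The invariant is additive and vanishes for a constant family of projections.
- It is unchanged by symmetric deformations and symmetric bundle isomorphisms.
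- When spin is conserved, it is the parity of the spin-up Chern number, which zone folding preserves.
- The half-filled clean model with $\Delta=0$ has $\nu=1$ for $0<M/B<4$ and $\nu=0$ for $M/B<0$.

As in Ref. [4], $Q(E)$ is the indicator that $E$ lies in a subgap with $\nu=1$, and $\langle Q(E)\rangle$ is its expectation.

Let $\rho_N(E)$ be the mean number of eigenvalues of $H_N(\theta)$ per site and unit energy. Let $\mathcal N(E)$ count the eigenvalues up to $E$, and let $\xi_x(E)$ be the decrease of $\mathcal N(E)$ when $V(x)$ is raised from $-W/2$ to $W/2$. By interlacing, $\xi_x\in\{0,\dots,4\}$.

For normalized eigenvectors put $\mu_x(I)=\sum_{E_j\in I}|\psi_j(x)|^2$. Translation invariance gives $\mathbb E\mu_x(I)=\int_I\rho_N$. Since $\partial E_j/\partial V(x)=|\psi_j(x)|^2$, we have the spectral averaging identities

$$
\int_{-W/2}^{W/2}\mu_x(I)\,dV(x)=\int_I\xi_x(E)\,dE,\qquad \rho_N(E)=\frac{\mathbb E\,\xi_x(E)}{W}. \tag{4}
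$$

The function $\rho_N$ is continuous near the window. Indeed, for $V(x)=\pm W/2$ the determinant of $H_N-E$ is a polynomial in the other variables. Its leading coefficient is the determinant of the on-site block at $x$, which is close to the invertible matrix $-4(D+B\sigma_z)$. So $E$ is almost surely not an eigenvalue.

We also need a Wegner bound. For $t>0$, the inverse $G$ of $K^t$ on any supercell satisfies

$$
\mathbb P\big(\|G(x,y)\|>s\ \big|\ V\text{ off }\{x,y\}\big)\le \frac{C}{tWs}. \tag{5}
$$

By the Schur complement formula, the block of $G$ on $\{x,y\}$ is the inverse of $tV$ plus a Hermitian matrix independent of $V(x),V(y)$. At fixed $V(x)-V(y)$, its norm exceeds $s$ only for $V(x)$ in a set of measure at most $16/(ts)$. This gives (5).

## IV. Effective Medium and Optimal Fluctuation

On $\mathbb R^2$, with $p=-i\nabla$, set $\mathcal G_g=(A\alpha\cdot p+g\mathcal M)^{-1}$ and $\mathcal G=\mathcal G_1$. The matrix $\beta$ commutes with $\alpha_1,\alpha_2$, and $\sigma_z$ anticommutes with all three. Hence $A\alpha\cdot k+\mathcal M$ has eigenvalues

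$$
-\omega\pm\sqrt{m^2+(|A||k|\pm\delta)^2}.
$$

It follows that $\|\mathcal G_g(k)\|\le C/(|k|+g)$. By the Sobolev embedding $H^{1/2}\subset L^4$, the operator $\mathcal G:L^{4/3}\to L^4$ is bounded and depends continuously on $\omega$. Define

$$
\Lambda(\omega)=\sup_{\|f\|_{4/3}=1}|\langle f,\mathcal Gf\rangle|,\qquad S(\omega)=\frac1{2\Lambda(\omega)^2}. \tag{6}
$$

The rate $S$ is positive and continuous, and does not involve $B$ or $D$. By scaling, $\mathcal G_g$ has the same constant $\Lambda$ for every $g$.

Hölder's inequality shows that $\Lambda$ is the supremum of $\||U|^{1/2}\mathcal G|U|^{1/2}\|$ over $\|U\|_2=1$. Thus $1/\Lambda$ is the Birman–Schwinger threshold in $L^2$ for binding a state at $\omega$. For $\delta=0$ this is the Keller problem of Ref. [17], whose Euler–Lagrange equation is a cubic Dirac equation.

Two explicit estimates are available. First,

$$
S(\omega)\le2\pi A^2. \tag{7}
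$$

On either spin block, $\alpha\cdot p$ is unitarily equivalent to $\sigma\cdot p$. The spinor $\psi=(1,\,ix_1-x_2)/(1+r^2)$, with $r^2=x_1^2+x_2^2$, obeys $\sigma\cdot p\,\psi=f:=2\psi/(1+r^2)$. One finds $\langle f,\psi\rangle=2\pi$ and $\|f\|_{4/3}^2=4\pi^{3/2}$. Letting $g\to0$ in $\langle f,\mathcal G_gf\rangle$ gives $|A|\Lambda\ge(4\pi)^{-1/2}$, which is (7).

Second, for $\delta=0$,

$$
0\le |A|\Lambda(\omega)-\left(\frac{|m|+|\omega|}{2N_T(|m|-|\omega|)}\right)^{1/2}\le\frac1{\sqrt\pi}, \tag{8}
$$

where $N_T\approx11.70$ is the mass of the Townes soliton. To see this, write $\mathcal G=(A\alpha\cdot p+m\sigma_z+\omega)/(A^2p^2+m^2-\omega^2)$ and use the sharp inequalities [18]

$$
\|u\|_4^2\le(2N_T)^{-1/2}\langle u,(p^2+1)u\rangle,\qquad \|u\|_4^2\le\pi^{-1/2}\langle u,|p|u\rangle .
$$

The first evaluates the part with $m\sigma_z+\omega$. The second bounds the part with $\alpha\cdot p$, whose form vanishes on eigenvectors of $\sigma_z$. In particular, $S\sim\frac12N_TA^2(1-|\omega/m|)$ as $|\omega|\to|m|$.

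We now compare the lattice with the continuum. Let $\iota$ extend a lattice function to one that is constant on unit squares; it preserves every $p$-norm. Put $F_a(x)=e^{-ag|x|}/(1+|x|)$.

**Lemma 1.** *For $\omega\in J$, the inverse $\bar G=\bar K^{-1}$ exists, and for some fixed $a>0$:*

*(a) $\|\bar G(k)\|\le C/(|k|+g)$ and $\|\bar G(x,y)\|\le CF_{3a}(x-y)$.*

*(b) $\bar G(x,x)=\Gamma+O(g\lambda)$.*

*(c) $\|\bar G-\iota^*\mathcal G_g\iota\|_{2\to2}\le C$.*

*Proof.* The symbols of $\bar K$ and $\mathcal G_g^{-1}$ differ by $O(|k|^2)$, and $H_c(k)$ is invertible away from $k=0$. This gives the first bound in (a), and also $\bar G(k)-\mathcal G_g(k)=O(1)$ on the Brillouin zone.

That first bound survives an imaginary shift of $k$ of size $3ag$ if $a$ is small. On the shifted contour, the $j$th derivatives of $\bar G$ are $O((|k|+g)^{-1-j})$. Split the Fourier integral smoothly at $|k|=1/|x-y|$ and integrate the outer part by parts twice. Both parts are $O(1/|x-y|)$, and the shift supplies the exponential. This proves (a).

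For (b), integrate $\|\bar G(k)-H_c(k)^{-1}\|\le Cg/(|k|(|k|+g))$.

For (c), the symbol of $\iota^*\mathcal G_g\iota$ is $\sum_{n\in\mathbb Z^2}\chi(k+2\pi n)\mathcal G_g(k+2\pi n)$, where $\chi(k)=\prod_j(2\sin(k_j/2)/k_j)^2$. The weights sum to one and $\chi(k)=1-O(|k|^2)$. So this symbol is $\mathcal G_g(k)+O(1)$. ∎

Part (a) holds uniformly while $\delta$ and $\omega$ are scaled to zero. Therefore the negative bands of $\bar K$ have $\nu=1$.

Introduce the norms $\|\phi\|_\pm^2=\langle\phi,(g+\sqrt w)^{\pm1}\phi\rangle$. The argument for (c) also shows that $w^{-1/2}-\iota^*|p|^{-1}\iota$ is bounded. The continuum Sobolev inequality, duality and (a) then give

$$
\|\phi\|_-\le C\|\phi\|_{4/3},\qquad \|\phi\|_4\le C\|\phi\|_+,\qquad \|\bar G\phi\|_+\le C\|\phi\|_- . \tag{9}
$$

Finally, (c) and Hölder's inequality give, for every real lattice potential $h$,

$$
\big\||h|^{1/2}\bar G|h|^{1/2}\big\|\le\Lambda\|h\|_2+C\|h\|_\infty. \tag{10}
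$$

## V. A Small Sample

Let $L$ be the power of two in $[\lambda^2/g,\,2\lambda^2/g)$. Let $\Omega$ be an $L\times L$ square with central site $x_0$, and let $\partial\Omega$ consist of both endpoints of all bonds leaving $\Omega$. To avoid edge states, we embed the sample in the effective medium:

$$
K_\Omega=\bar K+1_\Omega(tV+t^2g\Gamma),\qquad G_\Omega=K_\Omega^{-1}.
$$

Whenever $G_\Omega$ exists, every lattice function $\psi$ obeys

$$
1_\Omega\psi=G_\Omega\big(1_\Omega K^t\psi+[H_c,1_\Omega]\psi\big). \tag{11}
$$

The commutator involves only sites of $\partial\Omega$.

### A. Typical potentials

**Lemma 2.** *Fix $t\in[0,1]$ and $\omega\in J$. With probability at least $1-\exp(-g^{-1/10})$, the inverse $G_\Omega$ exists and*

$$
\|G_\Omega(x,y)-\bar G(x,y)\|\le g^{1/4}F_a(x-y)\quad\text{for all }x,y. \tag{12}
$$

*Proof.* Put $v=t1_\Omega V$, $Z=t^2g1_\Omega\Gamma$ and $Z'=\mathbb E[v\bar Gv]=t^2g1_\Omega\bar G(0,0)$. Define

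$$
G_1=\bar Gv\bar G,\qquad G_2=\bar G(v\bar Gv-Z')\bar G,\qquad P=\bar G-G_1+G_2 .
$$

Direct multiplication gives

$$
PK_\Omega=1+R,\qquad R=\bar G(Z-Z')-G_1Z+G_2(v+Z).
$$

For any $u$, one of $|x-u|,|u-y|$ is at least $|x-y|/2$. Also $\sum_{u\in\Omega}(1+|u-z|)^{-2}\le C\lambda$ for all $z$. Hence

$$
\sum_{u\in\Omega}F_{2a}(x-u)^2F_{2a}(u-y)^2\le C\lambda F_{2a}(x-y)^2 .
$$

Each entry of $G_j(x,y)$, $j=1,2$, is a centered form of degree $j$ in $V$. By the last bound and Lemma 1(a), its coefficients have Euclidean norm at most

$$
b=C\lambda F_{2a}(x-y)\,e^{-ag[\operatorname{dist}(x,\Omega)+\operatorname{dist}(y,\Omega)]}.
$$

By the Hoeffding and Hanson–Wright inequalities [19], such a form exceeds $sbW^j$ in modulus with probability at most $Ce^{-cs}$. The exponential factor in $b$ makes the union bound over all $x,y$ converge. Thus, with the stated probability,

$$
\|G_j(x,y)\|\le g^{j/2-1/8}F_{2a}(x-y)\quad\text{for all }x,y .
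$$

With Lemma 1(b), this gives $\|R(x,y)\|\le Cg^{11/8}F_{2a}(x-y)$. Now $\|F_{2a}\|_1\le C/g$, and the same splitting of the sum gives $F_{2a}*F_a\le(C/g)F_a$. So $\sum_{j\ge0}(-R)^jP$ converges to a bounded left inverse of the self-adjoint operator $K_\Omega$, and hence to its inverse. Its kernel differs from that of $\bar G$ by at most $Cg^{3/8}F_a$. ∎

We call a potential satisfying (12) *typical*. For such a potential, Young's inequality gives

$$
\|G_\Omega-\bar G\|_{4/3\to4}=o(1),\qquad \|G_\Omega\|_{2\to4}\le Cg^{-1/2},\qquad\|G_\Omega\|_{2\to2}\le C/g. \tag{13}
$$

### B. Rare potentials

The next estimate improves the failure probability to the optimal exponential rate.

**Proposition 3.** *For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. Call $\Omega$ good at $(t,\omega)$ if $\|G_\Omega\|\le C_\varepsilon/g$ for every value of $V(x_0)\in[-W/2,W/2]$. Then, for small $g$ and all $t\in[0,1]$, $\omega\in J$,*

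$$
\mathbb P(\Omega\text{ is not good})\le e^{-(S(\omega)-\varepsilon)/g}.
$$

*Proof.* For $h=uu'$ with $u=|h|^{1/2}$ and $u'=u\operatorname{sgn}h$, and for $G=K^{-1}$, we use

$$
(K+h)^{-1}=G-Gu(1+u'Gu)^{-1}u'G,\qquad (1+u'Gu)^{-1}=1-u'(K+h)^{-1}u. \tag{14}
$$

Each of the two inverses exists when the other does.

*Step 1: the exceptional event.* The orthonormal Haar basis of $\ell^2(\Omega)$ consists of the constant $1/L$ and three functions for each dyadic square of side $r\ge2$. These take the values $\pm1/r$ on that square and have mean zero. Let $n_*=\lceil g^{-2/3}\rceil$, and let $[h]$ be the Euclidean norm of the $n_*$ Haar coefficients of $h$ of largest modulus. This is a norm, and $[h]\le\|h\|_2$.

The uniform law satisfies

$$
\mathbb Ee^{sV(x)}=\frac{\sinh(sW/2)}{sW/2}\le e^{gs^2/2}.
$$

Hence $\mathbb P(\langle b,V\rangle\ge s)\le e^{-s^2/2g}$ for every real unit vector $b$. Take a $g$-net in the unit sphere of each span of $n_*$ Haar functions. Altogether there are at most $(3L^2/g)^{n_*}=e^{o(1/g)}$ net vectors. Therefore, uniformly for bounded $s$,

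$$
\mathbb P([V]\ge s)\le e^{-(s^2/2-o(1))/g}. \tag{15}
$$

By (15) and Lemma 2, the set $\mathcal T$ of typical potentials with $[V]\le\varepsilon$ has probability at least $1/2$. The vector $V$ is the image of a standard Gaussian vector under a map with Lipschitz constant $W/\sqrt{2\pi}$. A standard Gaussian vector is at distance at least $s$ from a set of measure at least $1/2$ with probability at most $e^{-s^2/2}$ [20]. Using (7),

$$
\mathbb P\big(\operatorname{dist}_{\ell^2}(V,\mathcal T)\ge5|A|\big)\le e^{-25\pi A^2/(12g)}\le e^{-S/g}.
$$

Exclude this event and the event $[V]\ge(1-\varepsilon)/\Lambda-2\varepsilon$. The excluded probability is at most $e^{-(S-C\varepsilon)/g}$.

Changing $V(x_0)$ moves $V$ by at most $W$ in $\ell^2$. So for every remaining potential, and every value of $V(x_0)$, we can write $tV=tV^\circ+h$ on $\Omega$ with

$$
V^\circ\in\mathcal T,\qquad \|h\|_2\le C,\qquad\|h\|_\infty\le W,\qquad[h]\le(1-\varepsilon)/\Lambda .
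$$

*Step 2: the large coefficients.* Let $h_*$ be the sum of the $n_*$ largest Haar terms of $h$. Then $\Lambda\|h_*\|_2\le1-\varepsilon$. Each Haar term is bounded by $\|h\|_\infty$, and $O(\lambda)$ terms are nonzero at any site. Thus $\|h_*\|_\infty\le CW\lambda=o(1)$.

By (10), $\||h_*|^{1/2}\bar G|h_*|^{1/2}\|\le1-\varepsilon/2$. Equations (9) and (14) now give

$$
\|(\bar K+h_*)^{-1}\phi\|_+\le C_\varepsilon\|\phi\|_- . \tag{16}
$$

*Step 3: the small coefficients.* Every remaining coefficient is at most $\|h\|_2/\sqrt{n_*}\le Cg^{1/3}$. The constant term, if it remains, is at most $Cg^{4/3}$. Its form is therefore bounded by $Cg^{1/3}\|\phi\|_+\|\psi\|_+$.

Let $h_r$ collect the remaining terms of side $r$. Then

$$
\|h_r\|_4^2\le\|h_r\|_\infty\|h_r\|_2\le Cg^{1/3}/r .
$$

Let $\Pi$ average over the dyadic squares of side $r$, with the partition continued to $\mathbb Z^2$. Poincaré's inequality reads $1-\Pi\le Cr^2w$. The square root is operator monotone and $1-\Pi$ is a projection, so $1-\Pi\le Cr\sqrt w$. Since $\Pi h_r\Pi=0$, Hölder's inequality and (9) give

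$$
\begin{aligned}
|\langle\phi,h_r\psi\rangle|&\le\|h_r\|_4\big(\|(1-\Pi)\phi\|_2\|\psi\|_4+\|\Pi\phi\|_4\|(1-\Pi)\psi\|_2\big)\\
&\le Cg^{1/6}\|\phi\|_+\|\psi\|_+ .
\end{aligned}
$$

There are $O(\lambda)$ scales and $\lambda g^{1/6}\to0$. So (16) holds with $h$ in place of $h_*$. By (9), $\|(\bar K+h)^{-1}\|_{4/3\to4}\le C_\varepsilon$.

*Step 4: the typical background.* Factor $h=uu'$, and note that $\|u\|_4\le C$. By Step 3 and (14), $\|(1+u'\bar Gu)^{-1}\|\le C_\varepsilon$.

Let $G^\circ$ be $G_\Omega$ for the potential $V^\circ$. By (13), $\|u'(G^\circ-\bar G)u\|=o(1)$, so $\|(1+u'G^\circ u)^{-1}\|\le C_\varepsilon$. Also $\|uG^\circ\|\le Cg^{-1/2}$. The first identity in (14) then yields $\|G_\Omega\|\le C_\varepsilon/g$. Renaming $\varepsilon$ completes the proof. ∎

The Combes–Thomas estimate [21] states that a self-adjoint nearest-neighbor operator with bounded hopping and $\|K^{-1}\|\le1/d$, $d\le1$, has $\|K^{-1}(x,y)\|\le Cd^{-1}e^{-cd|x-y|}$. Changing $t$ and $\omega$ by at most $g$ changes $K_\Omega$ by $O(g^{3/2})$. So if $\Omega$ is good, (11) gives

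$$
|\psi(x_0)|\le e^{-c_\varepsilon\lambda^2}\max_{\partial\Omega}|\psi| \tag{17}
$$

for every solution of $K^t\psi=0$ in $\Omega$, at all such nearby parameters.

## VI. Large Supercells

### A. Density of states

**Theorem 1.** *Uniformly in $\omega\in J$, $N\ge N_0$ and $\theta$,*

$$
\lim_{g\to0}\,g\ln\rho_N(E)=-S(\omega).
$$

*The DOS of the infinite lattice obeys the same asymptotics, uniformly for almost every energy in the window.*

*Proof of the upper bound.* Let $I\ni E$ be an interval of length at most $g^2$. If $\Omega$ is good at $(1,\omega)$, then (17) applies to each eigenvector with eigenvalue in $I$. Thus

$$
\mu_{x_0}(I)\le e^{-2c_\varepsilon\lambda^2}\sum_{y\in\partial\Omega}\mu_y(I).
$$

The complementary event does not depend on $V(x_0)$, so on it we may use (4). Since $|\partial\Omega|e^{-2c_\varepsilon\lambda^2}\le1/2$, Proposition 3 gives

$$
\int_I\rho_N\le\frac12\int_I\rho_N+\frac{4|I|}{W}e^{-(S(\omega)-\varepsilon)/g}.
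$$

Let $I$ shrink to $E$.

*Proof of the lower bound.* By (4), we must bound $\mathbb P(\xi_x(E)\ge1)$ from below. We deform the potential, site by site, until an eigenvalue crosses $E$.

By compactness we may assume that $\omega$ converges as $g\to0$. Below, $\mathcal G$ and $\Lambda$ refer to its limit. Given $0<\Lambda'<\Lambda$, choose $f\in C_c^\infty$ and a sign $\varsigma$ with $\|f\|_{4/3}=1$ and $\varsigma\langle f,\mathcal Gf\rangle>\Lambda'$. Take $x_0=0$ and set

$$
f_g(x)=g^{3/2}f(gx),\qquad h(x)=g|f(gx)|^{2/3}/\Lambda' .
$$

Their common support $\Omega_0$ lies within distance $C/g$ of the origin. Riemann sums and Lemma 1(c), with $\|f_g\|_2^2=O(g)$, give

$$
\|h\|_2^2\to\Lambda'^{-2},\qquad\sum_{\Omega_0}|f_g|^2/h\to\Lambda',\qquad\langle f_g,\bar Gf_g\rangle\to\langle f,\mathcal Gf\rangle .
$$

The function $q(v)=(W^2/4-v^2)/(2g)$ has mean one, takes values in $[0,3/2]$, and vanishes at $\pm W/2$. Therefore

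$$
T_x(v)=v-\varsigma h(x)q(v),\qquad T_x'(v)=1+\varsigma h(x)v/g=1+O(W),
$$

is a diffeomorphism of $[-W/2,W/2]$. Enumerate $\Omega_0$ as $x_1,x_2,\dots$. Let $T^{(j)}$ apply these maps at the first $j$ sites, and let $T$ apply them at all sites.

*Step 1: with probability tending to one, $T$ changes $\mathcal N(E)$.* Put $U=hq(V)\ge0$, so that $TV=V-\varsigma U$. Put $\phi=q(V)f_g$ and $G=(H_N(\theta)-E)^{-1}$. We claim that $\langle\phi,G\phi\rangle\to\langle f,\mathcal Gf\rangle$ in probability. This follows from three replacements.

1. By (5), with probability tending to one, $\|G(u,y)\|\le g^{-5}$ for all $u\in\partial\Omega$ and $y\in\Omega_0$. Then (11) and (12) give $\|G(x,y)-G_\Omega(x,y)\|\le e^{-c\lambda^2}$ for $x,y\in\Omega_0$. So $G$ may be replaced by $G_\Omega$.
2. Since $\|\phi\|_{4/3}\le C$, (13) allows us to replace $G_\Omega$ by $\bar G$.
3. The values of $\phi-f_g$ are independent and centered, so its Fourier transform has mean square $O(g)$ at each $k$. Hence $\mathbb E\|\phi-f_g\|_-^2=O(g)$. By (9), $\phi$ may be replaced by $f_g$.

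The law of large numbers also gives $\sum|\phi|^2/U=\sum q(V)|f_g|^2/h\to\Lambda'$. Testing on $U^{-1/2}\phi$, we find that $\varsigma U^{1/2}GU^{1/2}$ has an eigenvalue $\kappa>1$ with probability tending to one.

Consequently $H_N-\varsigma sU$ has the eigenvalue $E$ at $s=1/\kappa\in(0,1)$, with an eigenvector not annihilated by $U$. All eigenvalues move in the same direction as $s$ increases, and one crosses $E$ with nonzero speed. So $\mathcal N(E)$ changes.

*Step 2: the cost.* Let $y_i=\varsigma h(x_i)V(x_i)/g$. The logarithm of the Jacobian of $T^{(j)}$ is at least

$$
\sum_{i\le j}y_i-\Big(\frac12+CW\Big)\sum_iy_i^2 .
$$

By Kolmogorov's maximal inequality, the first sum is $O(g^{-1/2})$ in probability, uniformly in $j$. The second sum has mean $\|h\|_2^2/g$ and variance $O(1)$. So, with probability tending to one, all these Jacobians exceed

$$
p_*=\exp\Big[-\Big(\frac1{2\Lambda'^2}+\varepsilon\Big)\frac1g\Big].
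$$

*Step 3: a pivotal site.* On the events of Steps 1 and 2, the count changes between $T^{(j-1)}V$ and $T^{(j)}V$ for some $j$. By monotonicity, $\xi_{x_j}(E)\ge1$ at the potential $T^{(j-1)}V$.

There are $O(g^{-2})$ indices. For one deterministic $j$, this therefore happens, together with the Jacobian bound, on an event $\mathcal A$ of probability at least $cg^2$. Changing variables,

$$
W\rho_N(E)\ge\mathbb P(\xi_{x_j}(E)\ge1)\ge\mathbb P(T^{(j-1)}\mathcal A)\ge cg^2p_* .
$$

Let $\Lambda'\uparrow\Lambda$ and $\varepsilon\downarrow0$.

Finally, at fixed $g$, each moment of $\rho_N(E)\,dE$ equals that of the infinite-lattice DOS measure once $N$ is large. The measures converge weakly, and both bounds pass to the limit. ∎

### B. Flat bands and their invariant

A *cut* is a pair of adjacent columns or rows of the supercell. A *cross* is the union of one vertical and one horizontal cut.

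**Theorem 2.** *For small $g$ and every $N\ge N_0$, the following hold together with probability at least $1-e^{-cgN}$.*

*(a) Every normalized eigenvector of any $H_N(\theta)$ with eigenvalue in the window has norm at most $e^{-cgN}$ on some cross.*

*(b) Every band meeting the window has width at most $e^{-cgN}$.*

*(c) Every energy in the window at distance at least $e^{-cgN}$ from the bands lies in a nontrivial subgap.*

*Proof. Step 1: localization.* Let $t\in[g,1]$, and let $G$ invert $K^t$ on an untwisted torus of side $n\ge2L$, with distance $d$. We show

$$
\mathbb E\|G(x,y)\|^{1/4}\le e^{C\lambda^2-c_0g\,d(x,y)}. \tag{18}
$$

Suppose $d(x,y)\ge L$. Center $\Omega$ at $x$ and put $\Omega^+=\Omega\cup\partial\Omega$. By (11) and (12),

$$
\|G(x,y)\|\le X\max_{u\in\Omega^+}\|G(u,y)\|,
$$

where $X=e^{-c\lambda^2}$ for typical potentials and $X=1$ otherwise.

Following Ref. [15], resample the potential in $\Omega^+$ and call the new inverse $\hat G$. The resolvent identity gives

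$$
\|G(x,y)\|\le X\Big(1+\sum_{u,u'\in\Omega^+}\|G(u,u')\|\Big)\sum_{u\in\Omega^+}\|\hat G(u,y)\|.
$$

The last factor does not depend on the original potential in $\Omega^+$. Raise the inequality to the power $1/4$ and integrate over that potential, using the Cauchy–Schwarz inequality, Lemma 2 and (5). Powers of $1/g$ are absorbed by $e^{-c\lambda^2}$, so

$$
\mathbb E\|G(x,y)\|^{1/4}\le e^{-c\lambda^2}\max_{u\in\Omega^+}\mathbb E\|G(u,y)\|^{1/4}.
$$

Iterating $\lfloor d(x,y)/L\rfloor$ times and ending with (5) proves (18).

*Step 2: a cross for every parameter value.* Set $n=\lfloor N/10\rfloor$ and $\eta=e^{-c_0gN/100}$. Because $N\ge N_0$, every factor $N^Ce^{C\lambda^2}$ is $\eta^{-o(1)}$. Consider the submultiplicative norm

$$
\|G\|_*=\max_x\sum_y\|G(x,y)\|e^{c_0g\,d(x,y)}.
$$

Call an $n\times n$ square *regular* if its periodic operator has $\|G\|_*\le1/\eta$. Call a cut regular if the squares centered at all its sites are regular. By (18) and Markov's inequality, a cut fails to be regular with probability at most $\eta^{1/4-o(1)}$.

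Nine parallel cuts spaced by $\lfloor N/9\rfloor$ depend on disjoint sets of variables. A grid of mesh $\eta$ in $[g,1]\times J$ has $O(\eta^{-2})$ points. So with probability at least $1-\eta^{1/5}$, every grid point has a regular cut in each direction. We work on this event.

Take any $(t,\omega)\in[g,1]\times J$, and use the cross of the nearest grid point. For $|z|\le\eta/4$, the operator $K^t-z$ differs from the grid operator by an on-site term of norm at most $\eta/2$. On each regular square its inverse therefore has $*$-norm at most $2/\eta$.

Let $\psi$ be a normalized Bloch eigenvector of $K^t$ with eigenvalue $z$, at any twist. Its restriction to a square solves the periodic equation of that square, up to a bounded source on the edge. At the center of a regular square, then, $|\psi|\le C\eta^{-1}e^{-c_0gn/2}\le C\eta^4$. Hence

$$
\|1_{\rm cross}\,\psi\|\le\eta^3\qquad\text{whenever }|z|\le\eta/4. \tag{19}
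$$

This proves (a).

*Step 3: flatness.* Choose the fundamental cell bounded by this cross. The twist then enters only through bonds inside the cross. By (19) and the Hellmann–Feynman formula, an eigenvalue in $[-\eta/4,\eta/4]$ moves with $\theta$ at speed at most $C\eta^6$. So every band of $K^t$ meeting $[-\eta/8,\eta/8]$ has width at most $C\eta^6$. This proves (b).

*Step 4: the invariant.* Call $z\in[-\eta/16,\eta/16]$ *admissible* if its distance from the bands of $K^t$ is at least $\eta^2$. There are only $4N^2$ bands, so some $z$ in this interval even has distance at least $2\eta^2$.

Let $P_\theta$ be the spectral projection between two admissible values. For a normalized eigenvector $\psi$ in its range, (19) gives $\|(K^t(0)-K^t(\theta))\psi\|\le C\eta^3$. Its eigenvalue is at distance at least $2\eta^2$ from the spectrum of $K^t(0)$ on the kernel of $P_0$. Hence $\|(1-P_0)\psi\|\le C\eta$, and

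$$
\|(1-P_0)P_\theta\|\le CN\eta<1 .
$$

The ranks agree, so $P_0$ maps the range of $P_\theta$ isomorphically onto a fixed space. This map commutes with time reversal. The bands between two admissible values therefore have total invariant zero.

Thus all admissible values give one invariant $\nu(t,\omega)$. It is locally constant, since a value at distance $2\eta^2$ from the bands stays admissible at nearby parameters. It is therefore constant on $[g,1]\times J$.

For $t\le g$ we have $\|K^t-\bar K\|\le Cg^{3/2}$, so the gap of $\bar K$, of width at least $cg$, stays open. Hence $\nu=1$. Taking $t=1$ and $z=0$ proves (c). ∎

### C. The cluster of subgaps

Write $S_J=\min_JS$.

**Theorem 3.**

*(a) For every $\varepsilon>0$ and small $g$, all $N\ge N_0$ and $\omega\in J$ satisfy*

$$
1-\langle Q(E)\rangle\le\exp\Big[-\frac{S(\omega)-\varepsilon}{g}-c_\varepsilon gN\Big].
$$

*(b) Uniformly in $N\ge N_0$, the probability that the window is not contained in a single nontrivial subgap is*

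$$
e^{o(1/g)}\min\{1,\;N^2e^{-S_J/g}\}.
$$

*(c) Suppose $N\ge N_0$ and $g\ln N^2\to\tau<\infty$. If $\tau<S_J$, the window lies in one nontrivial subgap with probability tending to one. If $\tau>S_J$, then in probability*

$$
g\ln\#\{\text{nontrivial subgaps meeting the window}\}\to\tau-S_J .
$$

*If $\omega\in J$ and $\tau>S(\omega)$, then in probability*

$$
g\ln(\text{width of the subgap containing }E)\to S(\omega)-\tau .
$$

*Proof.* We use Theorems 1 and 2 on an interval slightly larger than $J$, together with the continuity of $S$.

*Step 1: an unbroken gap.* Apply Proposition 3 to all $N^2$ positions of $\Omega$ and to a grid of mesh $g$ in $[0,1]\times J$. If all these squares are good, (17) forces every bounded solution of $K^t\psi=0$ to vanish, for all $t$ and $\omega$. The gap then stays open from the effective medium to the disordered system, and $\nu=1$. After absorbing the size of the grid into $\varepsilon$,

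$$
\mathbb P(\text{window not in one nontrivial subgap})\le N^2e^{-(S_J-\varepsilon)/g}. \tag{20}
$$

This proves the upper bound in (b) and the first assertion in (c).

At a single energy, the same argument gives $1-\langle Q\rangle\le N^2e^{-(S(\omega)-\varepsilon)/g}$. On the other hand, on the event of Theorem 2, $Q(E)=0$ requires an eigenvalue of $H_N(0)$ within $2e^{-cgN}$ of $E$. Since $\rho_N\le4/W$ by (4), this gives $1-\langle Q\rangle\le e^{-cgN/2}$. Take the geometric mean of the two bounds with weights $1-\varepsilon$ and $\varepsilon$. Using $\ln N=o(gN)$ and renaming $\varepsilon$, we obtain (a).

*Step 2: independent bound states.* Let $n=\lceil g^{-3}\rceil$. Let $I$ be an interval in the window with $|I|\ge\exp(-g^{-3/2})$, and let $S^I$ be the maximum of $S$ on it.

The operator $H_n(0)$ has $4n^2$ eigenvalues, so it has one in $I$ with probability at least $\frac14\int_I\rho_n$. Apart from probability $e^{-c/g^2}$, the eigenvector has norm at most $e^{-c/g^2}$ on one of the $n^2$ crosses, by Theorem 2(a). All crosses are equivalent by translation invariance. So with probability at least

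$$
n^{-2}\Big(\tfrac14\int_I\rho_n-e^{-c/g^2}\Big),
$$

there is such an eigenvector whose cross is the edge of the square. Extended by zero, it is an approximate eigenvector, with error $Ce^{-c/g^2}$, of any supercell containing that square.

For $N\ge g^{-4}$, the supercell contains $\lfloor N/n\rfloor^2$ independent squares. Theorem 1 therefore gives

$$
\mathbb P\big(H_N(0)\text{ has no eigenvalue within }Ce^{-c/g^2}\text{ of }I\big)\le\exp\big(-N^2|I|e^{-(S^I+\varepsilon)/g}\big). \tag{21}
$$

Choose a closed interval $J'$ of positive length in the interior of $J$ on which $S\le S_J+\varepsilon$. Applying (21) to the corresponding energies proves the lower bound in (b) for $N\ge g^{-4}$. For smaller $N$ we have $N^2=e^{o(1/g)}$, and the direct bound $\frac14\int_I\rho_N$ suffices.

*Step 3: counting.* Let $\tau>S_J+3\varepsilon$. Divide the energies belonging to $J'$ into consecutive intervals of length $N^{-2}e^{(S_J+3\varepsilon)/g}$, discarding any remainder. Their number is $e^{(\tau-S_J-3\varepsilon+o(1))/g}$. The failure probability in (21) is at most $\exp(-e^{\varepsilon/g})$ for each. So with probability tending to one, every interval has an eigenvalue within distance $Ce^{-c/g^2}$, which is much less than its length.

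On the event of Theorem 2, the part of the window outside nontrivial subgaps has measure at most $CN^2e^{-cgN}$. So every interval also meets a nontrivial subgap. Subgaps chosen from every fourth interval are separated by eigenvalues and are thus distinct. This is the lower bound on their number.

Conversely, the number of subgaps meeting the window exceeds the number of bands meeting it by at most one. By Theorem 2(b), each such band contains an eigenvalue of $H_N(0)$ within $e^{-cgN}$ of the window. Theorem 1 and Markov's inequality give the upper bound.

*Step 4: widths.* Let $\tau>S(\omega)+3\varepsilon$. By Theorem 1, with probability tending to one, $H_N(0)$ has no eigenvalue within $N^{-2}e^{(S(\omega)-\varepsilon)/g}$ of $E$. By Theorem 2(b), no band then comes within half this distance. By (21), with probability tending to one, there are eigenvalues on both sides of $E$ within $3N^{-2}e^{(S(\omega)+3\varepsilon)/g}$. Letting $\varepsilon\to0$ completes the proof. ∎

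## VII. Summary

At weak disorder, one variational quantity, the rate $S$ of Eq. (6), controls the mobility gap of the TAI. It fixes the DOS, the number of nontrivial subgaps and their widths.

The band-gap picture of Ref. [3] and the subgap cluster of Ref. [4] describe the same system on opposite sides of the size

$$
N_*=\exp\frac{6S_J+o(1)}{W^2}\le\exp\frac{12\pi A^2+o(1)}{W^2}.
$$

On both sides, the Fermi energy lies in a nontrivial subgap with probability exponentially close to one. These statements allow broken spin conservation.

The results are asymptotic as $W\to0$ and do not cover the particular strength $W=0.2$ simulated in Ref. [4]. We have not determined the subexponential prefactor of the DOS or the optimal coefficient of $gN$ in Theorem 3(a).
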